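\documentclass[a4paper]{report}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Matr}{Matr}
\DeclareMathOperator{\Pred}{Pred}
\DeclareMathOperator{\Span}{Span}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\term}{\mathbf{1}}
\newcommand{\rel}{\looparrowright}
\newcommand{\tc}{\Rightarrow}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\RegFib}{\mathcal{R}\mathit{egFib}}
\newcommand{\RegEqt}{\mathcal{R}\mathit{egEqt}}
\newcommand{\CartEqt}{\mathcal{C}\mathit{artEqt}}

\title{Regular Equipments and Their Nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

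\begin{document}
\maketitle

\section*{Summary}

We give a short proof of Lawler's theorem that regular fibrations and
regular equipments form equivalent 2-categories. The fibres and
hom-categories are arbitrary categories, not just preorders.

Each predicate $P$ of a cartesian equipment determines a comonad
$\Delta P$. The cells out of these comonads make up a \emph{nerve},
which is a lax functor from the equipment into spans of presheaves.
For a regular equipment the nerve takes representable values, and it
identifies the equipment with that of the relations in its own
fibration of predicates. The coherence of this identification comes
from the comonad laws, and the preservation of composites from an
Eckmann--Hilton argument.

\chapter{Introduction}

\section{Background}

A model of regular logic can be presented by its predicates, which
form a fibration, or by its binary relations, which form an equipment.
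The main theorem of Lawler's thesis \cite[section~4.2.2]{lawler} says
that the two presentations are equivalent. A regular fibration $\E$
has an equipment $\Matr\E$ whose relations $X\rel Y$ are the predicates
on $X\times Y$. The functor $\Matr$ is fully faithful, and its image is
described by two exactness axioms. Its inverse $\Pred$ takes the
relations with terminal codomain.

When an entailment can have several proofs, the theorem poses two
coherence problems. The first is to make relational composition into a
double category, functorially in $\E$. For this Lawler appeals to a
construction of Shulman \cite[section~14]{shulman}, which rests on a
lengthy verification. The second is to show that
$\D\simeq\Matr\Pred\D$ for a regular equipment $\D$, a step that the
thesis asserts without details. The hom-categories are equivalent
because objects are self-dual \cite{cw,ww}. But a comparison defined by
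transposing along this duality must then be shown to respect
composition, coherently.

The closest later work is that of Nasu \cite{nasu}. He solves the first
problem by giving composites a universal property in a virtual double
category. He also solves the second, for all cartesian equipments that
satisfy the Frobenius axiom of \cite{ww}, which is the source of the
self-duality.

\section{Outline}

We prove Lawler's theorem as theorem~\ref{thm:main}. For the first
problem we follow Nasu, except that we regard relations as spans of
presheaves, so that the axioms of a virtual double category are
inherited. Our main simplification concerns the second. We define the
comparison $\D\to\Matr\Pred\D$ as a hom-functor, which is a lax functor
by its construction. It then remains only to see that certain maps are
invertible. Self-duality is used once, to show that an ordinary functor
is an equivalence, and no equation between cells involving it is
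needed.

Chapter~\ref{cha:background} contains the definitions and the two
general results on double categories that we quote. Neither of these
concerns products or regular logic. Chapter~\ref{cha:proof} is the
proof. Chapter~\ref{cha:concl} compares its ingredients with earlier
work.

\chapter{Fibrations and double categories}
\label{cha:background}

This chapter fixes terminology, and none of it is new. Categories are
small with respect to some universe. Diagonals are written $d$,
projections $p_1,p_2$, and maps to a terminal object $e$. We suppress
the associativity and unit isomorphisms of products and of horizontal
composition.

\section{Regular fibrations}

\begin{dfn}
In a category with finite products, consider the commuting squares
\[
\text{(A)}\ \ (f\times1)\tup{1,f}=df,\qquad
\text{(B)}\ \ d\,1=d\,1,\qquad
\text{(C)}\ \ (f\times1)(1\times g)=(1\times g)(f\times1).
\]
A square is \emph{product-absolute} if it can be obtained from these by
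pasting and by taking products with objects.
\end{dfn}

A square $fu=gv$ in the base of a bifibration satisfies the
\emph{Beck--Chevalley condition} if both mates $u_!v^*\to f^*g_!$ and
$v_!u^*\to g^*f_!$ are invertible. Equivalently, whenever a commuting
square lying over it has two opposite sides cartesian, and the side
joining their codomains is opcartesian, the side joining their domains
is opcartesian too.

\begin{dfn}[{\cite[section~2.1.3]{lawler}}]
A bifibration $p\colon\E\to\B$ is \emph{regular} if
\begin{enumerate}
\item $\B$ has finite products $(\times,\term)$ and each fibre $\E(X)$
has finite products $(\wedge,\top_X)$;
\item product-absolute squares satisfy the Beck--Chevalley condition;
\item \emph{Frobenius reciprocity} holds: if $c$ is opcartesian and $k$
is cartesian over the same morphism, then $c\wedge k$ is opcartesian.
\end{enumerate}
The total category then has finite products, with
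$P\times Q=p_1^*P\wedge p_2^*Q$. A morphism in the 2-category $\RegFib$
is a pair of functors, one over the other, that preserve finite
products and cartesian and opcartesian morphisms. A 2-cell is a pair of
natural transformations, one over the other.
\end{dfn}

\section{Regular equipments}

Double categories and double functors are pseudo unless called lax. A
double category $\D$ has a base category $\B$, and a category $\D_1$ of
horizontal morphisms $R\colon X\rel Y$ and cells. Composition in $\D_1$
is written $\circ$ or by juxtaposition. Horizontal composition is
written $\odot$, in \emph{diagrammatic} order, with units $U_X$. Each
cell lies over a pair $(f,g)$ of morphisms of $\B$, its left and right
sides. It is \emph{globular} if both are identities. The globular cells
make up the hom-categories $\D(X,Y)$.

\begin{dfn}
$\D$ is an \emph{equipment} if $\D_1\to\B\times\B$ is a bifibration.
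Pullback and pushforward are called \emph{restriction} and
\emph{extension}. An equipment is \emph{cartesian} if $\B$ and $\D_1$
have finite products, preserved by source, target, $U$ and $\odot$. In
that case $\times\colon\D\times\D\to\D$ is a double functor and
$U_\term$ is terminal in $\D_1$. Cartesian equipments,
product-preserving double functors and double transformations form the
2-category $\CartEqt$.
\end{dfn}

\begin{rem}
This is the double-categorical form of the definition in
\cite[section~4.2.1]{lawler}. The thesis also presents an equipment as
an identity-on-objects functor $(-)_\bullet$ from $\B$ to a bicategory
in which each $f_\bullet$ has a right adjoint. The cells $R\to S$ over
$(f,g)$ are then the 2-cells $R\odot g_\bullet\to f_\bullet\odot S$;
see \cite[appendix~C]{shulman}. Lawler defines transformations by
passing to double categories, so we work with these throughout.
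\end{rem}

\begin{prp}[{\cite[theorems~4.1, 6.4 and section~7]{shulman}}]
\label{prp:eqt}
\leavevmode
\begin{enumerate}
\item In an equipment, each $f\colon X\to Y$ has a companion
$f_\bullet\colon X\rel Y$ and a conjoint $f^\bullet\colon Y\rel X$.
Their structure cells exhibit $f_\bullet\odot R\odot g^\bullet$ as the
restriction, and $f^\bullet\odot R\odot g_\bullet$ as the extension, of
a suitably typed $R$ along $(f,g)$. The cell $U_f$ factors as an
opcartesian $U_X\to f_\bullet$ over $(1,f)$ followed by a cartesian
$f_\bullet\to U_Y$ over $(f,1)$.
\item Double functors between equipments preserve companions and
conjoints with their structure cells, and hence cartesian and
opcartesian cells.
\item A double functor between equipments that is the identity on the
base and an equivalence on each hom-category is an equivalence.
\end{enumerate}
\end{prp}

By (1), if $\alpha$ is (op)cartesian over $(f,1)$ then so is
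$\alpha\odot1$, and if $\beta$ is (op)cartesian over $(1,g)$ then so is
$1\odot\beta$. We refer to this as \emph{whiskering}.

\begin{dfn}
A square $fu=gv$ in the base of an equipment is \emph{exact} if both
mates $u^\bullet\odot v_\bullet\to f_\bullet\odot g^\bullet$ and
$v^\bullet\odot u_\bullet\to g_\bullet\odot f^\bullet$ are invertible.
A cartesian equipment is \emph{regular} if the squares (A) and (B) are
exact. (The second condition is \emph{separability}.) The regular
equipments form the full sub-2-category $\RegEqt$ of $\CartEqt$.
\end{dfn}

\begin{rem}
\label{rem:exact}
For each object $T$ there is a bifibration $\D(-,T)$ over $\B$, with
$f^*=f_\bullet\odot-$ and $f_!=f^\bullet\odot-$. Its Beck--Chevalley
morphisms at $R$ are the two mates above composed horizontally with
$R$, and $R$ may be a unit. So a square is exact if and only if it
satisfies the Beck--Chevalley condition in every $\D(-,T)$.
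\end{rem}

A \emph{virtual} double category has no operation $\odot$. Instead it
has \emph{multicells} $\vec R\tc S$ over pairs $(f,g)$, where
$\vec R=(R_1,\dots,R_n)$ is a path of length $n\geq0$, and these compose
as in a multicategory. Every double category is a virtual one, with the
cells $R_1\odot\dots\odot R_n\to S$ as multicells. A globular multicell
$\vec R\tc S$ is a \emph{composite} if every multicell
$(\vec K,\vec R,\vec L)\tc T$ factors through it by a unique
$(\vec K,S,\vec L)\tc T$.

\begin{prp}[{\cite{dpp}, \cite[sections~3 and~5]{cs}}]
\label{prp:vdc}
A virtual double category comes from a double category if and only if
every path, including the empty ones, has a composite. Between double
categories, the functors of virtual double categories are the lax
double functors, with the same transformations. The double functors are
those that preserve composites.
\end{prp}

\chapter{Relations, predicates and nerves}
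\label{cha:proof}

The first two sections construct $\Matr$ and $\Pred$. The third
recovers a regular equipment from its predicates, and the last deduces
the theorem.

\section{The equipment of a fibration}

Let $p\colon\E\to\B$ be a regular fibration, and embed $\E$ in its
category of presheaves $\widehat\E$. For $X$ in $\B$, write $X$ also
for the presheaf $\B(p-,X)$, which is represented by $\top_X$.

\begin{dfn}[cf.~\cite{nasu}]
A \emph{relation} $R\colon X\rel Y$ is an object $R$ of $\E$ together
with a product cone $X\leftarrow pR\to Y$. It is thus a span
$X\leftarrow R\to Y$ in $\widehat\E$. The virtual double category
$\Matr\E$ has base $\B$, the relations as horizontal morphisms, and the
multicells of the double category $\Span(\widehat\E)$ between them.
\end{dfn}

A multicell $\vec R\tc S$ is therefore a morphism of spans out of
\[
|\vec R|=R_1\times_{X_1}\dots\times_{X_{n-1}}R_n ,
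\]
or equivalently a natural operation on matching tuples of elements
$r_i\colon P\to R_i$. For $n=0$ we have $|\vec R|=X_0$, and a `tuple'
is a morphism $pP\to X_0$. The presheaf $|\vec R|$ is represented by the
conjunction of the pullbacks of the $R_i$ to
$X_0\times\dots\times X_n$, so we treat it as an object of $\E$.

\begin{lem}
\label{lem:stable}
Let $c\colon P\to P'$ be opcartesian over $h\colon A\to A'$, and let
$K$ lie over $W\times A'$. Then $K\times_{A'}P\to K\times_{A'}P'$ is an
opcartesian morphism of $\E$ over $1\times h$. Moreover, products of
opcartesian morphisms are opcartesian.
\end{lem}
\begin{proof}
The morphism is
$(1\times h)^*K\wedge p_2^*P\to K\wedge p_2^*P'$. Its first conjunct is
cartesian, and its second is opcartesian by the Beck--Chevalley
condition for (C). So Frobenius reciprocity applies. Taking
$K=Q\times\top_{A'}$ shows that $1_Q\times c$ is opcartesian, and
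$c'\times c=(c'\times1)(1\times c)$.
\end{proof}

\begin{prp}
\label{prp:matr}
$\Matr\E$ is a regular equipment, and $\Matr$ is a 2-functor
$\RegFib\to\RegEqt$.
\end{prp}
\begin{proof}
For a path $\vec R$ from $X$ to $Y$, choose an opcartesian
$c\colon|\vec R|\to S$ over the map to $X\times Y$ given by the two
ends. The induced morphism
$|\vec K,\vec R,\vec L|\to|\vec K,S,\vec L|$ is
$(|\vec K|\times|\vec L|)\times_{X\times Y}c$, which is opcartesian by
the lemma. So $c$ is a composite, and $\Matr\E$ is a double category by
prop.~\ref{prp:vdc}. Explicitly, $U_X=d_!\top_X$ and $R\odot S$ is
$\exists y.\,R(x,y)\wedge S(y,z)$.

A cell over $(f,g)$ is a morphism of $\E$ over $f\times g$. Hence
$\Matr\E$ is an equipment, and $(\Matr\E)_1$ has finite products,
computed in $\E$. Suppose $c\colon|\vec R|\to S$ and
$c'\colon|\vec R'|\to S'$ are composites of paths of equal length. The
opcartesian morphism $c\times c'$ has domain
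$|\vec R|\times|\vec R'|=|(R_i\times R'_i)_i|$, so it is a composite of
the $R_i\times R'_i$, and it commutes with the projections. For a path
of terminal relations on $\term$, $|\vec R|$ is terminal and $c$ is
invertible. The cases $n=0,2$ show that $\Matr\E$ is cartesian.

The bifibration $(\Matr\E)(-,T)$ is equivalent to $\E(-\times T)$. The
product of a square (A) or (B) with $T$ is product-absolute, so
$\Matr\E$ is regular by remark~\ref{rem:exact}.

A morphism $F$ of regular fibrations preserves relations, and it
preserves each $|\vec R|$ with its projections. So a multicell out of
$F\vec R$ is determined by its values on tuples of the form $(Fr_i)_i$.
Each multicell $\alpha$ yields a multicell $F\alpha$, characterized by
\begin{equation}
\label{eq:F}
(F\alpha)(Fr_1,\dots,Fr_n)=F(\alpha(r_1,\dots,r_n)).
\end{equation}
By this formula $F$ respects identities and composition of multicells.
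It preserves composites because it preserves opcartesian morphisms, and
it preserves products. Finally, the components of a 2-cell
$\sigma\colon F\tc G$ form a double transformation: both
$\sigma_S\circ F\alpha$ and $G\alpha\circ(\sigma_{R_i})_i$ send
$(Fr_i)_i$ to $G(\alpha(r_1,\dots,r_n))\circ\sigma_P$. Since $F$ and
$\sigma$ act just as they do on $\E$, these assignments are
2-functorial.
\end{proof}

\section{The fibration of an equipment}

From now on $\D$ is a regular equipment with base $\B$.

\begin{dfn}
A \emph{predicate} on $Z$ is a horizontal morphism
$P\colon Z\rel\term$. The predicates form a full subcategory $\Pred\D$
of $\D_1$, which is the bifibration $\D(-,\term)$ over $\B$. (To make
$\Pred$ strictly functorial, allow $\term$ to be any terminal object.)

For $R\colon Z\rel Y$, let $P\cdot R\colon Z\rel Y$ be the restriction
of $P\times R$ along $(d,1)$. A cell $T\to P\cdot R$ is then the same
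as a pair of cells $T\to P$ and $T\to R$ with equal left sides. Two
cells $c\colon P\to P'$ and $k\colon R\to R'$ with equal left sides
induce a cell $c\cdot k$.
\end{dfn}

\begin{lem}
\label{lem:frob}
If $c\colon P\to P'$ is opcartesian over $f$ and $k\colon R\to R'$ is
cartesian over $(f,1)$, then $c\cdot k$ is opcartesian.
\end{lem}
\begin{proof}
The following square in $\D(-,Y)$ lies over (A):
\begin{equation}
\label{eq:frob}
\vcenter{\xymatrix{
P\cdot R\ar[r]\ar[d]_{c\cdot k} & P\times R'\ar[d]^{c\times1}\\
P'\cdot R'\ar[r] & P'\times R'
}}
\end{equation}
Because $\times$ is a double functor, $c\times1$ is opcartesian and
$1\times k$ is cartesian. The bottom side is cartesian by definition,
and the top side is the cartesian composite
$P\cdot R\to P\times R\to P\times R'$. Apply remark~\ref{rem:exact}.
\end{proof}

\begin{prp}
\label{prp:pred}
All product-absolute squares are exact in $\D$, and $\Pred\D$ is a
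regular fibration. This defines a 2-functor
$\Pred\colon\RegEqt\to\RegFib$, with a pseudonatural equivalence
$\E\simeq\Pred\Matr\E$.
\end{prp}
\begin{proof}
Exact squares are closed under pasting, since mates are compatible with
it. They are closed under products by prop.~\ref{prp:eqt}(2) applied to
$\times$. A square with two opposite identity sides is exact, and (C)
is a product of two of these. This proves the first claim, and with it
the Beck--Chevalley condition for $\Pred\D$. The fibres have products
$P\cdot Q$ and terminal objects $e^*U_\term$, and Frobenius reciprocity
is a case of lemma~\ref{lem:frob}.

Morphisms and 2-cells of $\RegEqt$ restrict to predicates, where they
give morphisms and 2-cells of $\RegFib$ by prop.~\ref{prp:eqt}(2). The
equivalence equips an object of $\E(X)$ with the product cone
$X\leftarrow X\to\term$. It commutes with a morphism $F$ up to the
unique isomorphism $F\term\cong\term$.
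\end{proof}

\section{The nerve of an equipment}

Write $\E=\Pred\D$. For a predicate $P$ on $Z$, put
$\Delta P=P\cdot U_Z\colon Z\rel Z$, with projections
$\pi\colon\Delta P\to P$ and $\epsilon\colon\Delta P\to U_Z$. In logical
notation this is the relation $P(z)\wedge z=z'$. Setting
$\Delta c=c\cdot U_f$ for $c$ over $f$ gives a functor
$\Delta\colon\E\to\D_1$.

\begin{lem}
\label{lem:delta}
\leavevmode
\begin{enumerate}
\item $\Delta P\odot S\cong P\cdot S$, naturally in $S\colon Z\rel Y$
with respect to cells over $(1,g)$.
\item There is a unique $\delta\colon\Delta P\to\Delta P\odot\Delta P$
with $(\epsilon\odot1)\delta=1=(1\odot\epsilon)\delta$. It is
coassociative and natural in $P\in\E$.
\item $\Delta$ preserves opcartesian morphisms.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\odot$ preserves products,
\[
(P\times U_Z)\odot S\cong(P\times U_Z)\odot(U_\term\times S)
\cong P\times S .
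\]
By whiskering, $\Delta P\odot S$ is the restriction of this along
$(d,1)$. So it is $P\cdot S$, with projections $\pi\odot{!}$ and
$\epsilon\odot1$, where $!$ is the unique cell $S\to U_\term$. These
projections are natural in $S$.

(2) If $\theta\colon S\to U_Z$ is globular, then ${!}=U_e\theta$, and so
$\pi\odot{!}=\pi(1\odot\theta)$. Hence $1\odot\theta$ and
$\epsilon\odot1$ are jointly monic on $\Delta P\odot S$. By induction,
the $n$ cells $(\Delta P)^{\odot n}\to\Delta P$ that apply $\epsilon$ in
all places but one are jointly monic.

Define $\delta$ to be $\tup{\pi,1}\colon\Delta P\to P\cdot\Delta P$.
Then $(\epsilon\odot1)\delta=1$. The cell $(1\odot\epsilon)\delta$ has
projections $\pi$ and $(\epsilon\odot\epsilon)\delta=\epsilon$, so it
too is the identity. Joint monicity gives the rest. For $n=2$ it shows
that $\delta$ is unique, and that
$\delta\circ\Delta c=(\Delta c\odot\Delta c)\delta$, since both sides
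have components $(\Delta c,\Delta c)$. For $n=3$ it shows that
$(\delta\odot1)\delta=(1\odot\delta)\delta$, since both sides have
components $(1,1,1)$.

(3) Let $c$ be opcartesian over $f$. Write $U_f=kj$, with $j$
opcartesian over $(1,f)$ and $k$ cartesian over $(f,1)$. Then
$\Delta c=(c\cdot k)\circ(1\cdot j)$. Here $c\cdot k$ is opcartesian by
lemma~\ref{lem:frob}, and $1\cdot j\cong1\odot j$ is so by whiskering.
\end{proof}

\begin{dfn}
\label{dfn:nerve}
The \emph{nerve} of $R\colon X\rel Y$ is the span
\[
X\longleftarrow\D_1(\Delta-,R)\longrightarrow Y
\]
in $\widehat\E$ whose legs send a cell to its two sides. For
$a\colon\Delta P\to R$ over $(x,y)$ and $b\colon\Delta P\to S$ over
$(y,z)$, put
\[
a*b=(a\odot b)\delta\colon\Delta P\to R\odot S,
\qquad
i_x=U_x\epsilon\colon\Delta P\to U_X .
\]
These operations are natural with respect to cells of $\D$. By
lemma~\ref{lem:delta}(2) they are natural in $P$, and $*$ is
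associative with units $i_x$. In other words, the nerve is a lax double
functor $\D\to\Span(\widehat\E)$. It sends a multicell $\alpha$ to the
operation $(a_1,\dots,a_n)\mapsto\alpha\circ(a_1*\dots*a_n)$.
\end{dfn}

Next we show that these spans are relations. For $Q\in\E(X\times Y)$,
choose an opcartesian cell $\gamma_Q\colon\Delta Q\to MQ$ over
$(p_1,p_2)$. This defines a functor $M\colon\E(X\times Y)\to\D(X,Y)$.

\begin{lem}
\label{lem:dual}
$M$ is an equivalence. Every $R\colon X\rel Y$ is obtained from some
$Q\times U_Y$, with $Q$ a predicate, by a restriction and then an
extension, both along pairs of the form $(f,1)$.
\end{lem}
\begin{proof}
By lemma~\ref{lem:delta}(1) and the top side of \eqref{eq:frob},
\[
MQ\cong p_1^\bullet\odot\Delta Q\odot(p_2)_\bullet
\cong p_1^\bullet\odot\bigl(Q\cdot(p_2)_\bullet\bigr)
\cong p_1^\bullet\odot\tup{1,p_2}_\bullet\odot(Q\times U_Y).
\]
So the second claim follows from the first, which is the usual duality
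argument \cite{cw,ww}. Put
$\eta=e^\bullet\odot d_\bullet\colon\term\rel Y^2$ and
$\zeta=d^\bullet\odot e_\bullet\colon Y^2\rel\term$. Since
$p_1=1\times e$ and $\tup{1,p_2}=1\times d$, we have
$MQ\cong(U_X\times\eta)\odot(Q\times U_Y)$.

The square $(d\times1)d=(1\times d)d$ is exact, being a pasting of
squares (A) and (C):
\[
\xymatrix@C+1pc{
Y\ar[r]^-{\tup{1,d}}\ar[d]_d &
Y\times Y^2\ar[r]^{1\times p_2}\ar[d]^{d\times1} &
Y\times Y\ar[d]^{d\times1}\\
Y^2\ar[r]_-d & Y^2\times Y^2\ar[r]_{1\times p_2} & Y^2\times Y
}
\]
One of its mates gives
\begin{align*}
(U_Y\times\eta)\odot(\zeta\times U_Y)
&\cong p_1^\bullet\odot(1\times d)_\bullet\odot(d\times1)^\bullet
\odot(p_2)_\bullet\\
&\cong p_1^\bullet\odot d^\bullet\odot d_\bullet\odot(p_2)_\bullet
\cong U_Y,
\end{align*}
and the other gives $(\eta\times U_Y)\odot(U_Y\times\zeta)\cong U_Y$ in
the same way. Let $M'R=(R\times U_Y)\odot\zeta$. Interchanging $\times$
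with $\odot$, we get natural isomorphisms
\begin{align*}
MM'R&\cong R\odot(U_Y\times\eta)\odot(\zeta\times U_Y)\cong R,\\
M'MQ&\cong\bigl(U_X\times((\eta\times U_Y)\odot(U_Y\times\zeta))\bigr)
\odot Q\cong Q.\qedhere
\end{align*}
\end{proof}

\begin{lem}
\label{lem:rep}
The map $r\mapsto\gamma_Q\circ\Delta r$ is an isomorphism of spans
$\E(-,Q)\cong\D_1(\Delta-,MQ)$. Moreover, $r$ is opcartesian if and only
if $\gamma_Q\circ\Delta r$ is.
\end{lem}
\begin{proof}
Fix $P\in\E(Z)$ and $\tup{x,y}\colon Z\to X\times Y$, and let
$c\colon P\to P'$ be opcartesian over $\tup{x,y}$. Each
$r\colon P\to Q$ over $\tup{x,y}$ is $vc$ for a unique $v\colon P'\to Q$
in the fibre. By lemma~\ref{lem:delta}(3), the cell
$c'=\gamma_{P'}\circ\Delta c$ is opcartesian over $(x,y)$. So each cell
$\Delta P\to MQ$ over $(x,y)$ is $wc'$ for a unique globular
$w\colon MP'\to MQ$. Since $\gamma_Q\circ\Delta(vc)=Mv\circ c'$, our map
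becomes $v\mapsto Mv$, which is bijective by lemma~\ref{lem:dual}. The
last claim says that $v$ is invertible if and only if $Mv$ is.
\end{proof}

For each $R\colon X\rel Y$, choose $NR\in\E(X\times Y)$ and an
isomorphism $MNR\cong R$. The relation $NR$ then represents the nerve of
$R$, with an opcartesian universal element
$\omega_R\colon\Delta NR\to R$. Since $\Matr\E$ contains all multicells
of spans between relations, the nerve becomes a lax double functor
\[
N\colon\D\longrightarrow\Matr\Pred\D
\]
that is the identity on $\B$.

\begin{prp}
\label{prp:nerve}
$N$ is an equivalence in $\CartEqt$.
\end{prp}
\begin{proof}
On hom-categories $N$ is inverse to $M$. For a cell
$\alpha\colon R\to S$, the morphism $N\alpha$ corresponds to
$\alpha\omega_R$, so $N$ preserves opcartesian cells by
lemma~\ref{lem:rep}. Hence $\D_1\to(\Matr\E)_1$ is an equivalence over
$\B\times\B$, and so it also preserves cartesian cells and finite
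products. By prop.~\ref{prp:eqt}(3), it remains to show that the
comparison cells of $N$ are invertible.

The nullary multicell $\top_X\to NU_X$ corresponds to
$\epsilon\colon\top_X\cdot U_X\to U_X$, which is invertible. It is
therefore opcartesian by lemma~\ref{lem:rep}, so $N$ preserves units.

The globular cells $\lambda_{R,S}\colon NR\odot NS\to N(R\odot S)$ form
a natural transformation between two product-preserving functors on
$\D_1\times_\B\D_1$. By the unit axioms for a lax functor, $\lambda$ is
invertible when either argument is a unit. So, for a predicate $Q$, it
is invertible at the product
\[
(Q,U_\term)\times(U_Y,S)\cong(Q\times U_Y,\,S).
\]
Now let $\alpha\colon R\to R'$ lie over $(f,1)$. If $\alpha$ is
cartesian, then so are $N\alpha\odot1$ and $N(\alpha\odot1)$, by
whiskering, and naturality makes $\lambda_{R,S}$ the restriction of
$\lambda_{R',S}$. If $\alpha$ is opcartesian, then in the same way
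$\lambda_{R',S}$ is the extension of $\lambda_{R,S}$. By
lemma~\ref{lem:dual}, $\lambda_{R,S}$ is thus invertible for every $R$.
\end{proof}

\section{The equivalence}

\begin{lem}
\label{lem:mor}
Let $F,G\colon\D\to\D'$ be morphisms of regular equipments.
\begin{enumerate}
\item A 2-cell $\sigma\colon F\tc G$ is determined by $\Pred\sigma$.
\item $(\Matr\Pred F)\circ N\cong N\circ F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) $\Pred\sigma$ records the components of $\sigma$ at objects and at
predicates. The former determine those at units. Since $F$ and $G$
preserve products, restrictions and extensions, naturality and
lemma~\ref{lem:dual} determine all the others.

(2) As $F$ preserves products, restrictions and units, there are
globular isomorphisms $\phi_P\colon\Delta FP\to F\Delta P$, natural in
$P$ and commuting with the counits $\epsilon$. They commute with
$\delta$ by the uniqueness in lemma~\ref{lem:delta}(2). So the operation
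$\bar Fa=Fa\circ\phi_P$ on cells $a\colon\Delta P\to R$ preserves $*$
and its units.

Let $\kappa_R\colon FNR\to NFR$ correspond to $\bar F\omega_R$. It is
opcartesian by lemma~\ref{lem:rep}, and it lies over the canonical
isomorphism $F(X\times Y)\cong FX\times FY$. Hence it is an invertible
globular cell between relations. If $r\colon P\to NR$ corresponds to
$a$, then $\kappa_R\circ Fr$ corresponds to $\bar Fa$, by naturality of
$\phi$.

Take a multicell $\alpha\colon\vec R\tc S$ of $\D$, and a matching tuple
$r_i\colon P\to NR_i$ corresponding to cells $a_i$. By \eqref{eq:F}, the
multicells $\kappa_S\circ FN\alpha$ and $NF\alpha\circ(\kappa_{R_i})_i$
send $(Fr_i)_i$ to the elements corresponding to
\[
\bar F\bigl(\alpha\circ(a_1*\dots*a_n)\bigr)
\qquad\text{and}\qquad
F\alpha\circ(\bar Fa_1*\dots*\bar Fa_n).
\]
These are equal, and such tuples determine a multicell. So $\kappa$ is
an invertible double transformation.
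\end{proof}

\begin{thm}[Lawler]
\label{thm:main}
The 2-functor $\Matr\colon\RegFib\to\CartEqt$ is an equivalence on each
hom-category, and its essential image consists of the regular
equipments. It gives a biequivalence $\RegFib\simeq\RegEqt$ with
inverse $\Pred$.
\end{thm}
\begin{proof}
Regularity is invariant under equivalence, so
props~\ref{prp:matr} and~\ref{prp:nerve} identify the essential image.

On hom-categories, $\Pred\Matr$ is fully faithful by
prop.~\ref{prp:pred}, and $\Pred$ is faithful by
lemma~\ref{lem:mor}(1). So $\Matr$ is fully faithful on hom-categories.

Every regular fibration is equivalent to one of the form $\Pred\D$, by
prop.~\ref{prp:pred}. For essential surjectivity on morphisms it is
therefore enough to consider $H\colon\Matr\Pred\D\to\Matr\Pred\D'$. By
prop.~\ref{prp:nerve} there is an $F\colon\D\to\D'$ with $NF\cong HN$.
Lemma~\ref{lem:mor}(2) gives $(\Matr\Pred F)N\cong HN$, and hence
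$\Matr\Pred F\cong H$.

Thus $\Matr$ is a biequivalence onto $\RegEqt$. Its inverse is $\Pred$,
because $\Pred\Matr\simeq1$.
\end{proof}

\begin{rem}
It follows that any functorial construction of a regular equipment
whose fibration of predicates is $\E$ agrees with ours up to
equivalence. This applies in particular to the construction used in
\cite{lawler}. Note also that the condition on the squares (B) was only
carried from one side to the other. The same proof works if they are
dropped from both definitions.
\end{rem}

\chapter{Conclusions and future work}
\label{cha:concl}

\section{Recapitulation and comparison with existing work}

The coherence of $\Matr\E$ came from spans and a universal property.
That of the equivalence $\D\simeq\Matr\Pred\D$ came from the comonad
laws of lemma~\ref{lem:delta}, which hold by joint monicity. The
isomorphisms in lemma~\ref{lem:dual} had only to exist and be natural.
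So we needed neither the coherence equations for the self-duality, nor
the involution $(-)^\circ$, nor any transposition of multicells. We also
did without Shulman's construction for monoidal fibrations, and without
the tricategory of profunctors that Lawler uses to introduce equipments.

The ingredients have the following antecedents.
\begin{itemize}
\item The virtual double category $\Matr\E$ is equivalent to Nasu's
$\mathbb{B}\mathrm{il}$ \cite{nasu}, and the plan of obtaining the
equipment from it is his. Only the presentation by spans differs.
\item The derivation of Frobenius reciprocity from (A), and of the other
Beck--Chevalley conditions in prop.~\ref{prp:pred}, follows
\cite{lawler}. So does the pasting in lemma~\ref{lem:dual}, for which
Lawler refers to Trimble. The duality in that lemma is due to Carboni
and Walters \cite{cw} in the ordered case, and to Walters and Wood
\cite{ww} in general.
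\item Lack, Walters and Wood \cite{lww} show that, in a cartesian
bicategory with separable Frobenius objects, each copointed
endomorphism is a comonad in a unique way, and each morphism receives a
universal cell from a comonad. These results are the closest
antecedents of lemmas~\ref{lem:delta}(2) and~\ref{lem:rep}. They are
proved there by pasting calculations, as steps towards a
characterization of bicategories of spans.
\item Cells out of a \emph{unit} $U_Z$ give the lax representable
functors of Par\'e \cite{pare}. A bicategorical version appears in
\cite[section~2]{ww}, where it is noted that there seems to be no reason
for it to preserve composition.
\item Writing a composable pair as a product of pairs that each contain
a unit, as in prop.~\ref{prp:nerve}, is the device of Eckmann and
Hilton \cite{eh}.
\end{itemize}
What appears to be new is the use of all the comonads $\Delta P$ at once
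to define the comparison functor, together with the proof that it
preserves composition.

\section{Future directions}

Nasu's equivalence \cite{nasu} is more general than Lawler's, and we
have not reproved it. Its only exactness hypothesis on an equipment
concerns the square $(d\times1)d=(1\times d)d$. The nerve of
def.~\ref{dfn:nerve} exists for every cartesian equipment, and
lemma~\ref{lem:dual} needs only that square, but lemma~\ref{lem:frob}
uses (A) for arbitrary $f$. It would be useful to have an equally short
proof of that lemma from the weaker hypothesis.

\end{document}
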